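\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ap}{\mathbf a_p}
\newcommand{\z}{\mathbf z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\tm}{\widetilde m}

\begin{document}

\title[A short proof for evolution problems of Leray--Lions type]{A short proof of well-posedness for Leray--Lions evolution problems with nonhomogeneous Neumann conditions in metric random walk spaces}
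\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorems of Maz\'on, Solera and Toledo for nonlocal evolution problems of Leray--Lions type. A single convex minimization, common to their two Neumann conditions, replaces the truncated and doubly penalized approximations. We also correct an integrability assertion about the second condition when $p>(3+\sqrt5)/2$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and preliminaries}

In a metric random walk space $[X,d,m]$, each point $x$ carries a probability measure $m_x$, the law of one jump from $x$. The basic examples are weighted graphs and $\R^N$ with an integrable jump kernel (see Section~\ref{ss:mrw}). Given $\Omega\subset X$, the exterior points from which the walk can enter $\Omega$ form the $m$-boundary $\partial_m\Omega$, and $\Omega_m=\Omega\cup\partial_m\Omega$.

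Our purpose is to give a short proof of the main results of Maz\'on, Solera and Toledo \cite[Theorems 2.9 and 2.19]{MST}. They concern evolution problems modelled on
\[
u_t(x)=\int_{\Omega_m}|u(y)-u(x)|^{p-2}(u(y)-u(x))\,dm_x(y),\qquad x\in\Omega,\ 0<t<T,
\]
with the prescribed flux
\[
-\int_{Y}|u(y)-u(x)|^{p-2}(u(y)-u(x))\,dm_x(y)=\varphi(x),\qquad x\in\partial_m\Omega .
\]
This is a nonlocal version of the Neumann problem for $u_t=\Delta_pu$. In the linear case, the choice $Y=\Omega_m$ goes back to Gunzburger and Lehoucq \cite{GL}, and $Y=\Omega$ to Dipierro, Ros-Oton and Valdinoci \cite{DRV}.

Semigroup theory reduces these problems to elliptic ones, which \cite{MST} solves by a method coming from \cite{AIMT,AMRT}. The zero order term is truncated, and two penalizations with independent parameters are added. The approximate solutions are shown to be bounded, and monotone in each parameter, and two successive limits are taken. This is done once for each boundary condition, and the second one needs a further double limit in the datum. The later work of Solera and Toledo \cite{ST} covers doubly nonlinear problems under a Poincar\'e type inequality, again by approximation and monotonicity.

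Variational methods are well known for related stationary problems. See \cite{DRV,FK,FHV} for linear operators and \cite{F} for $p$-L\'evy operators; our energy space and trace inequality are of the kind used there. For evolution problems, the idea of minimizing over a space larger than the state space underlies the $j$-elliptic functionals of Chill, Hauer and Kennedy \cite{CHK}. For data in $L^2$, the existence part of Proposition~\ref{prop:min} is an instance of their argument. In \cite{MST} an energy is used only for the linear problem with $\varphi=0$. From that paper we keep the proof of accretivity by integration by parts, and the observation that the second boundary condition is a scalar equation at each point. We do not invoke any of its results.

Our starting point is that a nonlocal gradient is a real number. Hence, unlike in the local theory, \emph{every} Leray--Lions nonlinearity has a convex primitive. We minimize the resulting energy in a space on which it is already finite and coercive, so nothing has to be truncated or penalized. The Euler--Lagrange equation is the elliptic problem, and comparing the minimizer with the datum shows that the domain is dense. This settles the first boundary condition (Theorem~\ref{th:GL}). The second (Theorem~\ref{th:DRV}) needs two more lemmas. One bounds the boundary values. The other rests on the fact, familiar from Perron's method and Kato's inequality, that a maximum of subsolutions is a subsolution.

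One clause of \cite[Theorem 2.19]{MST} has to be corrected. It says that data in the domain $D(A)$ of the operator give strong solutions, which literally includes $u(t)\in D(A)$. We prove this for $p\le p_*:=(3+\sqrt5)/2$. For $p>p_*$ we prove that the solution is differentiable in time and satisfies both equations almost everywhere. However, Example~\ref{ex:counter} shows that an integrability condition in the definition of $D(A)$ can then be lost, and that the range condition of \cite[Theorem 2.15]{MST} fails for the same reason. Every other assertion of the two main theorems is proved as stated, for all $1<p<\infty$. Our numbering and comments refer to the arXiv version of \cite{MST}.

\subsection{Metric random walk spaces}\label{ss:mrw}
A \emph{metric random walk space} $[X,d,m]$ consists of a Polish space $(X,d)$ and Borel probability measures $m_x$, $x\in X$, which have finite first moments and depend measurably on $x$. For a measure $\nu$ on $X$, let $\nu\otimes m_x$ be the measure $dm_x(y)\,d\nu(x)$ on $X\times X$. One calls $\nu$ \emph{reversible} if $\nu\otimes m_x$ is invariant under $(x,y)\mapsto(y,x)$.

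\begin{assumption}\label{as1}
A reversible Radon measure $\nu$ is fixed, and $m_x\ll\nu$ for all $x$.
\end{assumption}

\begin{example}
If $J\ge0$ is radial and $\int_{\R^N}J=1$, then Lebesgue measure is reversible for $dm_x(y)=J(x-y)\,dy$.
\end{example}

\begin{example}\label{ex:graph}
On a connected graph with symmetric weights $w_{xy}\ge0$ and degrees $d_x=\sum_yw_{xy}\in(0,\infty)$, take $m_x(\{y\})=w_{xy}/d_x$. Then $\nu(\{x\})=d_x$ is reversible.
\end{example}

For a measurable set $\Omega\subset X$ we write
\[
\rho(x):=m_x(\Omega),\qquad \Gamma=\partial_m\Omega:=\{x\in X\setminus\Omega:\rho(x)>0\},\qquad \Omega_m:=\Omega\cup\Gamma .
\]

\begin{assumption}\label{as2}
The set $\Omega$ is fixed, and $\nu(\Omega_m)<\infty$.
\end{assumption}

We abbreviate $L^q:=L^q(\Omega,\nu)$, with norm $\|\cdot\|_q$. The letter $K$ stands for constants which may change from line to line.

\subsection{Completely accretive operators and semigroup theory}
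We use the same abstract theory as \cite{MST}; see \cite{BC,CL} and \cite[Appendix]{book}. For $\cA\subset L^1\times L^1$, let $\overline{\cA}$ be its closure in $L^1\times L^1$ and let $\cA_s:=\cA\cap(L^s\times L^s)$. Suppose that
\begin{equation}\label{eq:ca}
\int_\Omega(v_1-v_2)\,\theta(u_1-u_2)\,d\nu\ge0
\end{equation}
for all $(u_i,v_i)\in\cA$ and all bounded, continuous, nondecreasing $\theta:\R\to\R$. This property passes to $\overline{\cA}$, and it implies that both operators are \emph{completely accretive} \cite[Proposition 2.2]{BC}. In particular, for $(u_i,v_i)\in\overline{\cA}$,
\begin{equation}\label{eq:res}
\|u_1-u_2\|_q\le\|u_1-u_2+\lambda(v_1-v_2)\|_q,\qquad \lambda>0,\ 1\le q\le\infty .
\end{equation}

Fix $T>0$ and consider the problem $u'+\cA u\ni0$, $u(0)=u_0$. A \emph{strong solution} for $\cA$ is a function $u\in W^{1,1}(0,T;L^1)$ with $u(0)=u_0$ and $(u(t),-u'(t))\in\cA$ for a.e.\ $t$. A \emph{mild solution in $L^s$} is a function $u\in C([0,T];L^s)$ with $u(0)=u_0$ which is a uniform limit of step functions solving implicit schemes
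\[
\frac{w_i-w_{i-1}}{t_i-t_{i-1}}+\cA_sw_i\ni e_i,
\]
where the mesh and the error $\sum_i(t_i-t_{i-1})\|e_i\|_s$ tend to $0$. This notion does not change if $\cA_s$ is replaced by its closure in $L^s\times L^s$.

\begin{theorem}[\cite{CL,BC}]\label{th:sg}
Let $\cA$ satisfy \eqref{eq:ca} and let $1\le s<\infty$. Assume that $D(\cA_s)$ and all the ranges $R(I+\lambda\cA_s)$, $\lambda>0$, are dense in $L^s$.
\begin{enumerate}
\item[(i)] Each $u_0\in L^1$ has a unique mild solution $S(t)u_0$ in $L^1$, and any strong solution coincides with it. If $u_0\in L^s$, it is also the unique mild solution in $L^s$.
\item[(ii)] For $u_0,\hat u_0\in L^1$, $0\le t\le T$ and $1\le q\le\infty$,
\begin{equation}\label{eq:contr}
\|(S(t)u_0-S(t)\hat u_0)^+\|_q\le\|(u_0-\hat u_0)^+\|_q .
\end{equation}
\item[(iii)] If $(u_0,v_0)\in\cA$, then $u(t)=S(t)u_0$ is a strong solution for $\overline{\cA}$, and $\|u'(t)\|_q\le\|v_0\|_q$ for a.e.\ $t$ and $1\le q\le\infty$.
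\end{enumerate}
\end{theorem}

Indeed, by \eqref{eq:res}, the closures of $\cA$ in $L^1$ and of $\cA_s$ in $L^s$ are $m$-completely accretive, and they are densely defined. Thus (i) is the Crandall--Liggett theorem in these two spaces, while (ii) and (iii) are due to B\'enilan and Crandall.

\section{The nonhomogeneous Neumann problem}

We first introduce the operators and solve the elliptic problem for both boundary conditions at once. The two evolution problems are then treated in turn.

\subsection{Nonlocal Leray--Lions operators}
Let $1<p<\infty$ and $p'=p/(p-1)$. The function $\ap:X\times X\times\R\to\R$ is measurable in $(x,y)$. For $\nu\otimes m_x$-a.e.\ $(x,y)$, it is continuous and strictly increasing in $r$ and satisfies, for all $r$,
\begin{gather}
\ap(x,y,r)=-\ap(y,x,-r),\label{eq:anti}\\
\ap(x,y,r)\,r\ge c|r|^p,\qquad |\ap(x,y,r)|\le C(1+|r|^{p-1}),\label{eq:growth}
\end{gather}
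with fixed $c,C>0$. In particular $\ap(x,y,0)=0$. The \emph{gradient} and the \emph{flux} of a measurable function $u:\Omega_m\to\R$ are
\[
\nabla u(x,y):=u(y)-u(x),\qquad \z_u(x,y):=\ap(x,y,\nabla u(x,y)).
\]

\subsection{Neumann boundary operators}
Fix $j\in\{1,2\}$ and put
\[
Q_1:=\Omega_m\times\Omega_m,\qquad Q_2:=Q_1\setminus(\Gamma\times\Gamma).
\]
Let $\mu$ be the restriction of $\nu\otimes m_x$ to $Q_j$. It is finite and symmetric, and its marginals are at most $\nu$. Let $\tm_x$ be the restriction of $m_x$ to $\{y:(x,y)\in Q_j\}$, and define
\[
\cL u(x):=-\int\z_u(x,y)\,d\tm_x(y),\qquad x\in\Omega_m .
\]
On $\Omega$ this is the operator $-\operatorname{div}_m\ap u$ of \cite{MST}. On $\Gamma$ it is the Neumann operator $\mathcal N_j^{\ap}u$, in which the integral runs over $\Omega_m$ if $j=1$ and over $\Omega$ if $j=2$. Equations involving $\cL u$ are understood $\nu$-a.e.\ and include the absolute convergence of the integral. The evolution problem is
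\begin{equation}\label{eq:P}
\begin{cases}
u_t+\cL u=0&\text{in }(0,T)\times\Omega,\\
\cL u=\varphi&\text{in }(0,T)\times\Gamma,\\
u(0)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
and the associated elliptic problem is
\begin{equation}\label{eq:E}
u+\lambda\cL u=f\ \text{ in }\Omega,\qquad \cL u=\varphi\ \text{ in }\Gamma .
\end{equation}

Since $\tm_x$ has mass at most one, H\"older's inequality and \eqref{eq:growth} give
\begin{equation}\label{eq:Lbound}
\|\cL u\|_{p'}\le\|\z_u\|_{L^{p'}(\mu)}\le K\big(1+\|\nabla u\|_{L^p(\mu)}^{p-1}\big).
\end{equation}
If $\z_u\in L^1(\mu)$ and $w$ is bounded, exchanging $x$ and $y$ and using \eqref{eq:anti} we get
\begin{equation}\label{eq:green}
\int_{\Omega_m}w\,\cL u\,d\nu=-\int\z_u(x,y)\,w(x)\,d\mu=\frac12\int\z_u\nabla w\,d\mu .
\end{equation}

Given $\varphi\in L^1(\Gamma,\nu)$, let $\cM\subset L^1\times L^1$ be the set of pairs $(u|_\Omega,\cL u|_\Omega)$, where $u:\Omega_m\to\R$ is measurable and
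\[
u|_\Omega\in L^1,\qquad \z_u\in L^1(\mu),\qquad \cL u=\varphi\ \text{ in }\Gamma .
\]
We use the same letter for a function on $\Omega$ and for such an extension of it.

\begin{lemma}\label{lem:acc}
The operator $\cM$ satisfies \eqref{eq:ca}.
\end{lemma}

\begin{proof}
Apply \eqref{eq:green} to $u_1$ and $u_2$ with $w=\theta(u_1-u_2)$, and subtract. The integrals over $\Gamma$ cancel, so the left side of \eqref{eq:ca} equals $\frac12\int(\z_{u_1}-\z_{u_2})\nabla w\,d\mu$. Both factors are $\ge0$ where $\nabla u_1\ge\nabla u_2$, and both are $\le0$ elsewhere.
\end{proof}

\subsection{The elliptic problem}
Let $V$ be the space of measurable functions on $\Omega_m$, modulo $\nu$-null sets, for which
\[
\|u\|_V:=\|u\|_{L^2(\Omega,\nu)}+\|\nabla u\|_{L^p(\mu)}<\infty .
\]
It contains the bounded functions. Integrating $|u(x)|\le|u(y)|+|\nabla u(x,y)|$ over $\Gamma\times\Omega$ with respect to $\mu$ gives the trace inequality
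\begin{equation}\label{eq:trace}
\int_\Gamma\rho\,|u|\,d\nu\le K\|u\|_V .
\end{equation}
As $\rho>0$ on $\Gamma$, it follows that $\|\cdot\|_V$ is a norm and that every Cauchy sequence has a subsequence converging a.e.\ in $\Omega_m$. By Fatou's lemma $V$ is complete. The map $u\mapsto(u|_\Omega,\nabla u)$ therefore identifies $V$ with a closed subspace of $L^2\times L^p(\mu)$, so $V$ is reflexive.

\begin{proposition}\label{prop:min}
Let $f\in L^1$ and $\varphi\in L^1(\Gamma,\nu)$ satisfy
\begin{equation}\label{eq:adm}
\int_\Omega|fw|\,d\nu+\int_\Gamma|\varphi w|\,d\nu\le K\|w\|_V\qquad\text{for all }w\in V .
\end{equation}
Then \eqref{eq:E} has a solution $u_\lambda\in V$ for every $\lambda>0$. If $f$ is bounded, then $\|u_\lambda-f\|_{p'}\to0$ as $\lambda\to0$.
\end{proposition}

\begin{proof}
The primitive $\Phi(x,y,r):=\int_0^r\ap(x,y,s)\,ds$ is convex in $r$, and $\frac cp|r|^p\le\Phi\le C(|r|+|r|^p)$. For $u\in V$ set
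\begin{gather*}
E(u):=\frac12\int\Phi(x,y,\nabla u)\,d\mu-\int_\Gamma\varphi u\,d\nu,\\
F_\lambda(u):=E(u)+\frac1\lambda\int_\Omega\Big(\frac{u^2}2-fu\Big)d\nu .
\end{gather*}
The functional $F_\lambda$ is finite, convex and, by Fatou's lemma, lower semicontinuous. It is coercive because
\[
F_\lambda(u)\ge\frac1{2\lambda}\|u\|_2^2+\frac c{2p}\|\nabla u\|_{L^p(\mu)}^p-K\Big(1+\frac1\lambda\Big)\|u\|_V .
\]
Hence it has a minimizer $u_\lambda$, and $\z_{u_\lambda}\in L^{p'}(\mu)$ by \eqref{eq:Lbound}. For bounded $w$, \eqref{eq:growth} allows us to differentiate $F_\lambda(u_\lambda+\tau w)$ at $\tau=0$ under the integral sign. By \eqref{eq:green}, the result is
\[
\int_{\Omega_m}w\,\cL u_\lambda\,d\nu-\int_\Gamma\varphi w\,d\nu+\frac1\lambda\int_\Omega(u_\lambda-f)w\,d\nu=0 .
\]
Since $w$ is arbitrary, this is \eqref{eq:E}.

If $f$ is bounded, extend it by zero to an element of $V$. The quantity
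\[
F_\lambda(u)-F_\lambda(f)=E(u)-E(f)+\frac1{2\lambda}\|u-f\|_2^2
\]
is nonincreasing in $\lambda$ and is $\le0$ at $u=u_\lambda$. So $F_1(u_\lambda)\le F_1(f)$ for $\lambda\le1$, and these $u_\lambda$ are bounded in $V$ by the coercivity of $F_1$. By \eqref{eq:Lbound}, $\|u_\lambda-f\|_{p'}=\lambda\|\cL u_\lambda\|_{p'}\le K\lambda$.
\end{proof}

\subsection{Boundary conditions of Gunzburger--Lehoucq type}
Here $j=1$. The following hypothesis is made in this subsection only.

\begin{assumption}\label{as3}
There is $\Lambda>0$ such that every $u\in L^p(\Omega_m,\nu)$ satisfies
\[
\|u\|_{L^p(\Omega_m,\nu)}\le\Lambda\Big(\|\nabla u\|_{L^p(\mu)}+\Big|\int_\Omega u\,d\nu\Big|\Big).
\]
\end{assumption}

\begin{definition}
The operator $B=B^m_{\ap,\varphi}$ consists of the pairs of $\cM$ given by functions $u\in L^p(\Omega_m,\nu)$. For these, $\z_u\in L^{p'}(\mu)$ and $\cL u\in L^{p'}$ by \eqref{eq:Lbound}.
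\end{definition}

\begin{theorem}\label{th:GLell}
If $\varphi\in L^{p'}(\Gamma,\nu)$, then $B$ is completely accretive, $R(I+\lambda B_{p'})=L^{p'}$ for all $\lambda>0$, and $D(B_{p'})$ is dense in $L^{p'}$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:acc} gives the first claim. Let $w\in V$. Applying Assumption~\ref{as3} to $\max\{-k,\min\{w,k\}\}$ and letting $k\to\infty$ we get $\|w\|_{L^p(\Omega_m,\nu)}\le K\|w\|_V$. So \eqref{eq:adm} holds for every $f\in L^{p'}$, and Proposition~\ref{prop:min} gives $(u_\lambda,\cL u_\lambda)\in B$ with $u_\lambda=f-\lambda\cL u_\lambda\in L^{p'}$. By its last assertion, the closure of $D(B_{p'})$ contains $L^\infty$, and hence equals $L^{p'}$.
\end{proof}

We can now prove \cite[Theorem 2.9]{MST}.

\begin{theorem}\label{th:GL}
Let $j=1$ and $\varphi\in L^{p'}(\Gamma,\nu)$. For every $u_0\in L^{p'}$, Problem~\eqref{eq:P} has a unique mild solution in $L^{p'}$. These solutions satisfy \eqref{eq:contr} for all $1\le q\le\infty$. If also $u_0\in D(B)$, the mild solution is the unique strong solution for $B$.
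\end{theorem}

\begin{proof}
By Theorem~\ref{th:GLell}, Theorem~\ref{th:sg} applies with $s=p'$. It only remains to replace $\overline B$ by $B$ in (iii). If $(u_0,v_0)\in B$, then $v_0\in L^{p'}$, so $u'$ and $u$ are bounded in $L^{p'}$. For a.e.\ $t$ there is thus $(w,v)\in B$ with $w+v=u(t)-u'(t)$. Since $(u(t),-u'(t))\in\overline B$, inequality \eqref{eq:res} gives $w=u(t)$, and then $v=-u'(t)$.
\end{proof}

\subsection{Boundary conditions of Dipierro--Ros-Oton--Valdinoci type}
Now $j=2$, and only Assumptions~\ref{as1} and~\ref{as2} are in force. Throughout this subsection $\varphi\in L^{m,\infty}(\Gamma,\nu)$, which means that $\varphi/\rho\in L^\infty(\Gamma,\nu)$. We put
\[
\sigma:=\max\{1,p-1\}.
\]

\begin{definition}
The operator $A=A^m_{\ap,\varphi}$ consists of the pairs of $\cM$ given by functions $u$ with $\rho|u|^{p-1}\in L^1(\Gamma,\nu)$.
\end{definition}

Let $u$ be given on $\Omega$, with $\int_\Omega|u|^{p-1}dm_x<\infty$ for a.e.\ $x\in\Gamma$. The boundary condition then reads
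\begin{equation}\label{eq:scalar}
\Psi_x(u(x))=\varphi(x),\qquad\text{where}\quad\Psi_x(r):=-\int_\Omega\ap(x,y,u(y)-r)\,dm_x(y).
\end{equation}
For a.e.\ $x\in\Gamma$ the function $\Psi_x$ is continuous and strictly increasing. Hence at most one extension of $u$ satisfies the boundary condition.

\begin{lemma}\label{lem:ext}
Every $u\in L^\sigma$ has an extension with $\cL u=\varphi$ in $\Gamma$, and $(u,\cL u)\in A$. If $u\in L^\infty$, then $\cL u\in L^\infty$.
\end{lemma}

\begin{proof}
The function $H(x):=(C+c)\int_\Omega(1+|u|^{p-1})\,dm_x$ belongs to $L^1(\Gamma,\nu)$, because the marginals of $\mu$ are at most $\nu$. For all real $r$ and $s$,
\[
-\operatorname{sign}(r)\,\ap(x,y,s-r)\ge c|r/2|^{p-1}-(C+c)(1+|s|^{p-1}).
\]
Indeed, if $|s|\le|r|/2$ the left side is at least $c|r/2|^{p-1}$ by \eqref{eq:growth}. Otherwise it is at least $-|\ap(x,y,s)|$ by monotonicity, and $|r/2|<|s|$. Taking $s=u(y)$ and integrating,
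\[
\operatorname{sign}(r)\,\Psi_x(r)\ge c\,\rho(x)|r/2|^{p-1}-H(x).
\]
Thus $\Psi_x$ is onto and \eqref{eq:scalar} has a solution $u(x)$. It is measurable, since $u(x)\le r$ exactly when $\varphi(x)\le\Psi_x(r)$, and it satisfies
\[
c\,\rho\,|u/2|^{p-1}\le|\varphi|+H\quad\text{in }\Gamma .
\]
So $\rho|u|^{p-1}\in L^1(\Gamma,\nu)$. Consequently $|u(x)|^{p-1}$ is $\mu$-integrable, as is $|u(y)|^{p-1}$ by symmetry, and $\z_u\in L^1(\mu)$. If $u\in L^\infty$, then $|\varphi|+H\le K\rho$, so the extension and $\cL u$ are bounded.
\end{proof}

\begin{lemma}\label{lem:clos}
If $(u,v)\in\overline A$, then $u$ has a measurable extension with $\cL u=v$ in $\Omega$ and $\cL u=\varphi$ in $\Gamma$. If moreover $u\in L^\sigma$, then $(u,v)\in A$.
\end{lemma}

\begin{proof}
Choose $(u_n,v_n)\in A$ converging to $(u,v)$ in $L^1\times L^1$. Passing to a subsequence, we may assume that the convergence holds a.e.\ in $\Omega$ and that $|\cL u_n|\le G$ in $\Omega_m$ for some $G\in L^1(\Omega_m,\nu)$. Let $W:=\sup_n|u_n|$ and $D_k:=\{x\in\Omega_m:W(x)\le k\}$. We claim that
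\begin{equation}\label{eq:dom}
\int_{D_k}\int W(y)^{p-1}\,d\tm_x(y)\,d\nu(x)<\infty\qquad\text{for every }k\in\mathbb N.
\end{equation}

Let $U:=\max\{0,u_1,\dots,u_N\}$. Since $|\nabla U|\le\max_{n\le N}|\nabla u_n|$, \eqref{eq:growth} shows that $\z_U\in L^1(\mu)$. If the maximum at $x$ is attained by $w\in\{0,u_1,\dots,u_N\}$, then $\nabla U(x,\cdot)\ge\nabla w(x,\cdot)$, so $\cL U(x)\le\cL w(x)\le G(x)$. Also $\int_{\Omega_m}\cL U\,d\nu=0$ by \eqref{eq:green}. Therefore
\[
\int_{D_k}\int\z_U\,d\tm_x\,d\nu=\int_{\Omega_m\setminus D_k}\cL U\,d\nu\le\int_{\Omega_m}G\,d\nu .
\]
For $x\in D_k$ we have $\nabla U(x,y)\ge U(y)-k\ge-k$, whence
\[
\z_U(x,y)\ge c\big((U(y)-k)^+\big)^{p-1}-C(1+k^{p-1}).
\]
So $\int_{D_k}\int U(y)^{p-1}d\tm_x\,d\nu$ is bounded independently of $N$. The same reasoning, with the inequalities reversed, applies to $\min\{0,u_1,\dots,u_N\}$. Monotone convergence gives \eqref{eq:dom}.

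As $W$ is finite a.e.\ in $\Omega$, \eqref{eq:dom} implies $\mu(\Omega\times\{W=\infty\})=0$. By symmetry $\int_{\{W=\infty\}}\rho\,d\nu=0$, so $W$ is finite a.e.\ in $\Gamma$ too. Using \eqref{eq:dom} again we see that, for a.e.\ $x\in\Omega_m$, the functions $\z_{u_n}(x,\cdot)$ have the $\tm_x$-integrable majorant $C\big(1+(W(x)+W(\cdot))^{p-1}\big)$.

For a.e.\ $x\in\Gamma$ the sequence $u_n(x)$ is bounded, and by dominated convergence each of its cluster points solves $\Psi_x(r)=\varphi(x)$. Hence it converges to the unique solution, which we call $u(x)$. Dominated convergence now gives $\cL u(x)=\lim_nv_n(x)=v(x)$ for a.e.\ $x\in\Omega$. Finally, if $u\in L^\sigma$, this extension is the one of Lemma~\ref{lem:ext}, so $(u,v)\in A$.
\end{proof}

\begin{theorem}\label{th:DRVell}
The operator $A$ is completely accretive. For every $\lambda>0$, Problem~\eqref{eq:E} is solvable for all $f\in L^1$, and $R(I+\lambda A_q)=L^q$ for $\sigma\le q\le\infty$.
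\end{theorem}

\begin{proof}
Lemma~\ref{lem:acc} gives the first claim. By Lemma~\ref{lem:ext}, $(0,v_*)\in A$ for some $v_*\in L^\infty$. Hence, by \eqref{eq:res},
\begin{equation}\label{eq:apriori}
\|u\|_q\le\|f-\lambda v_*\|_q\qquad\text{whenever }(u,v)\in\overline{\cM}\text{ and }u+\lambda v=f .
\end{equation}
If $f\in L^\infty$, then \eqref{eq:adm} follows from \eqref{eq:trace}, and Proposition~\ref{prop:min} gives $(u,v)\in\cM$ with $u+\lambda v=f$. By \eqref{eq:apriori}, $u\in L^\infty$. So $(u,v)\in A_\infty$, by Lemma~\ref{lem:ext} and the uniqueness of the extension.

If $f\in L^1$, approximate it by bounded functions. By \eqref{eq:res}, the corresponding pairs converge to some $(u,v)\in\overline A$ with $u+\lambda v=f$. Lemma~\ref{lem:clos} and \eqref{eq:apriori} finish the proof.
\end{proof}

We arrive at \cite[Theorem 2.19]{MST}.

\begin{theorem}\label{th:DRV}
Let $j=2$ and $\varphi\in L^{m,\infty}(\Gamma,\nu)$.
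\begin{enumerate}
\item[(a)] The domain $D(A_{p'})$ is dense in $L^{p'}$. For every $u_0$ in $L^{p'}$ (respectively $L^1$), Problem~\eqref{eq:P} has a unique mild solution $u$ in $L^{p'}$ (respectively $L^1$). These solutions satisfy \eqref{eq:contr} for all $1\le q\le\infty$.
\item[(b)] If $u_0\in D(A)$, then $u\in W^{1,\infty}(0,T;L^1)$ is a strong solution for $\overline A$. For a.e.\ $t$, the function $u(t)$ has an extension to $\Omega_m$ with which the equations in \eqref{eq:P} hold $\nu$-a.e.
\item[(c)] If $u_0\in L^\sigma$, then $u$ is the unique strong solution for $A$. This applies to all $u_0\in L^\infty$, to all $u_0\in L^{p-1}$ if $p\ge2$, and to all $u_0\in L^{p'}$ if $p\le p_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ext} and Theorem~\ref{th:DRVell}, both $D(A_{p'})$ and $R(I+\lambda A_{p'})$ contain $L^\infty$. So Theorem~\ref{th:sg} applies with $s=p'$. It gives (a) and, together with Lemma~\ref{lem:clos}, also (b).

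Let $u_0\in L^\sigma$, so that $u_0\in D(A)$ by Lemma~\ref{lem:ext}. We have $u(t)-S(t)0\in L^\sigma$ by \eqref{eq:contr}, and $\|S(t)0\|_\infty\le t\|v_*\|_\infty$ by Theorem~\ref{th:sg}(iii). Thus $u(t)\in L^\sigma$, and Lemma~\ref{lem:clos} gives $(u(t),-u'(t))\in A$ for a.e.\ $t$. Uniqueness is part of Theorem~\ref{th:sg}(i). Finally, $p'\ge\sigma$ exactly when $p\le p_*$.
\end{proof}

\section{A particular case: weighted graphs}

This section is not needed for the proofs above. It shows that, for any $p>p_*$, one cannot replace $\overline A$ by $A$ in Theorem~\ref{th:DRV}(b), nor take $q=p'$ in Theorem~\ref{th:DRVell}.

\begin{example}\label{ex:counter}
Let $p>p_*$, that is, $p'<p-1$. Take $j=2$, $\varphi=0$ and $\ap(x,y,r)=|r|^{p-2}r$. Put $\delta_n=2^{-n(p-1)}$ and $\varepsilon_n=2^{-n(p-2)}$. As in Example~\ref{ex:graph}, consider the graph with vertices $x_n,y_n,z_n$, $n\ge1$, whose nonzero weights are
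\[
w_{x_ny_n}=\delta_n\varepsilon_n,\qquad w_{x_nx_n}=w_{y_nz_n}=\delta_n(1-\varepsilon_n),\qquad w_{z_nz_{n+1}}=\delta_n .
\]
It is connected and locally finite, and $\nu$ is finite. For $\Omega=\{x_n,y_n:n\ge1\}$ we have $\Gamma=\{z_n:n\ge1\}$ and $\nu(\{x_n\})=\nu(\{y_n\})=\delta_n$. The boundary condition says that $u(z_n)=u(y_n)$, and then
\[
\cL u(x_n)=-\cL u(y_n)=\varepsilon_n|u(x_n)-u(y_n)|^{p-2}(u(x_n)-u(y_n)).
\]

Let $u_0(x_n)=2^n$ and $u_0(y_n)=u_0(z_n)=0$. Then $\cL u_0(x_n)=-\cL u_0(y_n)=2^n$. Since $\sum_n\delta_n2^{np'}<\infty$ and $\int|\z_{u_0}|\,d\mu=2\sum_n\varepsilon_n<\infty$, we have $u_0\in D(A_{p'})$.

Problem \eqref{eq:P}, and Problem \eqref{eq:E} with $\lambda=1$ and $f=u_0$, split into uniquely solvable systems with two unknowns each. In both cases
\[
u(x_n)=2^{n-1}(1+h),\qquad u(y_n)=u(z_n)=2^{n-1}(1-h),
\]
with $h\in(0,1)$ independent of $n$. For \eqref{eq:E}, $h$ is the root of $h+2h^{p-1}=1$. For \eqref{eq:P} at time $t>0$, $h=(1+2(p-2)t)^{-1/(p-2)}$, and this is the mild solution by Theorem~\ref{th:DRV}(b). In both cases
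\[
\int_\Gamma\rho\,|u|^{p-1}\,d\nu=\Big(\frac{1-h}2\Big)^{p-1}\sum_{n\ge1}(1-\varepsilon_n)=\infty .
\]
Hence $u_0\notin R(I+A)$, and $S(t)u_0\notin D(A)$ for every $t>0$.
\end{example}

\begin{remark}
The step of \cite{MST} affected by this example is Step 2 in the proof of its Theorem 2.15. There the approximate solutions are said to converge in $L^p$ by accretivity, whereas the truncated data are only known to converge in $L^{p'}$.
\end{remark}

\end{document}
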